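# Boundary pointwise regularity for fully nonlinear parabolic equations without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove boundary pointwise $C^{k,\alpha}$ regularity, for all $k\ge3$ and $0<\alpha<1$, for fully nonlinear parabolic equations without convexity. The operator needs only an expansion of order $k-2+\alpha$ at one point, and this order is necessary. For $k=2$ we obtain every $\alpha<1$ for differentiable operators, and the exact range of $\alpha$ for directionally differentiable operators in the plane. We apply the results to free boundaries.

## 1. Introduction

This paper concerns the behavior, at a lateral boundary point $0\in\partial\Omega$, of bounded continuous $L^{n+1}$-viscosity solutions of
$$
u_t-F(D^2u,X)=f\ \text{ in }\Omega\cap Q_1,\qquad u=g\ \text{ on }\partial\Omega\cap Q_1, \tag{1.1}
$$
where $X=(x,t)$. The operator is uniformly elliptic:
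$$
\mathcal M^-(N,\lambda,\Lambda)\le F(M+N,X)-F(M,X)\le \mathcal M^+(N,\lambda,\Lambda). \tag{1.2}
$$

Pointwise Schauder theory for such equations goes back to Caffarelli [3] and L. Wang [19], and boundary $C^{2,\alpha}$ estimates to Krylov [10]. Silvestre and Sirakov [18] obtained boundary $C^{2,\alpha}$ expansions for nonconvex elliptic equations, and Adimurthi, Banerjee and Verma [1] for parabolic ones. If all data are smooth in a neighborhood, these results and the small perturbation theorems [16, 20] give smoothness near the boundary. This argument differentiates the equation, so it does not apply under pointwise hypotheses.

The pointwise boundary theory was developed in [12, 11] for elliptic equations and by Lian and Zhang [13] for (1.1). In [13], $C^{2,\alpha}$ regularity is proved for $\alpha$ below a non-explicit universal constant $\bar\alpha$. For $k\ge3$, $C^{k,\alpha}$ regularity is proved when $F$ is approximated by a convex $C^{k-2,1}$ operator whose derivative in $M$ is globally Lipschitz.

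Our main result, Theorem 1.5, replaces these three conditions by an expansion of $F$ at the single point $(D^2u(0),0)$. Theorem 1.8 shows that the order of this expansion is optimal. We also study the range of $\alpha$ when $k=2$.

We use the pointwise spaces of [13]. See Notation 1.10 for the symbols.

**Definition 1.1.** Let $\gamma>0$ be a non-integer. We write $h\in C^\gamma(0)$ if $|h-P_h|\le K|X|^\gamma$ on the domain of $h$, for a polynomial $P_h$ of degree less than $\gamma$.

For $\gamma>1$, we write $\partial\Omega\in C^\gamma(0)$ if, after a rotation in $x$,
$$
Q_1\cap\{d>K|(x',t)|^\gamma\}\subset\Omega_1\subset\{d\ge-K|(x',t)|^\gamma\},\qquad d=x_n-P_\Omega(x',t),
$$
where all terms of the polynomial $P_\Omega$ have degree in $[2,\gamma)$.

In both cases the norm is the norm of the polynomial plus the least $K$. We set $C^{k,\alpha}=C^{k+\alpha}$.

**Definition 1.2.** We write $F\in C^\gamma(M_0,0)$ if there is a polynomial $P_F(N,X)$ of degree less than $\gamma$, with $N$ of degree one, such that
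$$
|F(M_0+N,X)-P_F(N,X)|\le K(\|N\|+|X|)^\gamma\qquad(\|N\|\le1,\ X\in\Omega_1).
$$
The norm is defined as before.

The structure condition is the one used in [13] for $C^{2,\varepsilon}$ regularity: for some $\varepsilon>0$ and some $F_0$ satisfying (1.2),
$$
|F(M,X)-F_0(M)|\le K_0|X|^\varepsilon(1+\|M\|). \tag{1.3}
$$
On the boundary we assume, for an integer $0\le m\le k-1$, that
$$
g\in C^{k,\alpha}(0),\qquad \partial\Omega\in C^{k-m,\alpha}(0),\qquad u-P_g=o(|X|^m). \tag{1.4}
$$
The last condition is automatic for $m=0$. In Theorems 1.3 and 1.5, the matrix $M_0=D^2u(0)$ exists by Lemma 2.1. By *the data* we mean $n,\lambda,\Lambda,k,\alpha,\varepsilon,K_0,|F_0(0)|,\|u\|_\infty$ and the norms in the hypotheses. Put
$$
\kappa=\frac{\Lambda-\lambda}{\Lambda+\lambda},\qquad 
\alpha_*=\frac{\arccos\kappa}{\pi-\arccos\kappa}=\frac{\arctan\sqrt{\lambda/\Lambda}}{\arctan\sqrt{\Lambda/\lambda}} .
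$$

**Theorem 1.3 (Boundary $C^{2,\alpha}$ regularity).** *Let $0<\alpha<1$ and let $u$ solve (1.1). Assume (1.3) with $\varepsilon=\alpha$, (1.4) with $k=2$, and $f\in C^\alpha(0)$. Then $u\in C^{2,\alpha}(0)$ in each of the following cases:*

*(i) $n=1$, or $F_0$ is differentiable at $M_0$;*

*(ii) $n=2$, $\alpha<\alpha_*$, and $F_0$ has one-sided derivatives at $M_0$ in all directions.*

*If $n=1$, or if $F_0$ is convex or concave in (ii), then $\|u\|_{C^{2,\alpha}(0)}$ is bounded in terms of the data.*

*For $n\ge2$ and every $\alpha\in[\alpha_*,1)$, the conclusion fails for some convex $F=F(M)$, with a flat boundary and $g=0$.*

**Remark 1.4.** Thus $\alpha<\alpha_*$ is the exact range for the class of planar Bellman equations, at every ellipticity ratio. Explicit interior exponents in the plane are studied in [5, 8]. We do not determine the optimal exponent for nondifferentiable operators when $n\ge3$, or for planar operators without directional derivatives.

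**Theorem 1.5 (Boundary $C^{k,\alpha}$ regularity).** *Let $k\ge3$, $0<\alpha<1$, and let $u$ solve (1.1). Assume (1.3) for some $\varepsilon>0$, (1.4), $f\in C^{k-2,\alpha}(0)$ and*
$$F\in C^{k-2,\alpha}(M_0,0).$$
*Then $u\in C^{k,\alpha}(0)$, and its norm is bounded in terms of the data.*

**Remark 1.6.** This contains [13, Theorems 1.25 and 1.29]. It also answers the question left in the remark after [13, Definition 1.22], since the condition proposed there implies (1.3).

Uniform ellipticity is used only to reach $C^{2,\varepsilon}$. To make this precise, consider
$$
u_t=\mathcal F(J[u],X)\ \text{ in }\Omega_1,\qquad u=g\ \text{ on }(\partial\Omega)_1,\qquad J[u]=(D^2u,Du,u). \tag{1.5}
$$
Here viscosity solutions are defined with smooth test functions and the semicontinuous envelopes of $\mathcal F$. Solutions of (1.1) are included. Definition 1.2 extends to $\mathcal F$, with $J$ in place of $M$.

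**Theorem 1.7 (Equations in general form).** *Let $k\ge3$, $0<\varepsilon\le\alpha<1$, and let $u\in C^{2,\varepsilon}(0)$ solve (1.5). Put $J_0=J[P_u](0)$. Assume (1.4), $\mathcal F\in C^{k-2,\alpha}(J_0,0)$, and $A:=D_NP_{\mathcal F}(0)>0$. Then $u\in C^{k,\alpha}(0)$. Its norm is bounded in terms of $n,k,\alpha,\varepsilon,\|A^{-1}\|$ and the norms in the hypotheses.*

The closest result is [14, Theorem 2.1], which treats interior points for smooth elliptic operators. Theorem 1.7 assumes neither continuity nor uniform ellipticity in any neighborhood of $(J_0,0)$.

**Theorem 1.8 (Necessity).** *Let $k\ge3$, $0<\alpha<1$, and let $F=F(M)$ satisfy (1.2). The following are equivalent.*

*(a) $F\in C^{k-2,\alpha}_{\rm loc}(\mathcal S^n)$.*

*(b) For every $B$ there is $C$ such that every solution of (1.1) with*
$$\|u\|_\infty+\|f\|_{C^{k-2,\alpha}(0)}+\|g\|_{C^{k,\alpha}(0)}+\|\partial\Omega\|_{C^{k,\alpha}(0)}\le B$$
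*satisfies $\|u\|_{C^{k,\alpha}(0)}\le C$.*

As an application, the smoothness of the free boundary in [13, Theorem 1.30] does not require convexity.

**Theorem 1.9.** *Let $\Omega_1=\{x_n>\varphi(x',t)\}\cap Q_1$, with $\varphi$ in the parabolic class $C^{1,\varepsilon}$. Let $F$ be smooth and satisfy (1.2), $F(0,X)\ne-1$ and*
$$|F(M,X)-F(M,Y)|\le K_0|X-Y|^\varepsilon(1+\|M\|).$$
*If $u_t-F(D^2u,X)=1$ in $\Omega_1$ and $u=|Du|=0$ on $(\partial\Omega)_1$, then $(\partial\Omega)_1$ is $C^\infty$.*

As in [12, 13], we do not flatten the boundary. The blow-up relative to best polynomial approximations follows Serra [17]. Section 2 provides compactness, Section 3 treats $k=2$, and Section 4 treats $k\ge3$ and free boundaries.

**Notation 1.10.**

1. $x=(x',x_n)$, $|X|=\max(|x|,|t|^{1/2})$ and $rX=(rx,r^2t)$.
2. $Q_r=B_r\times(-r^2,0]$ and $Q_r^+=Q_r\cap\{x_n>0\}$.
3. $\Omega$ is relatively open in $\{t\le0\}$, with relative boundary $\partial\Omega$. We put $\Omega_r=\Omega\cap Q_r$ and $(\partial\Omega)_r=\partial\Omega\cap Q_r$.
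4. $D$ and $D^2$ are spatial derivatives, $\mathcal S^n$ is the space of symmetric matrices, and $\mathcal M^\pm$ are the Pucci operators.
5. In polynomials $t$ has degree two, and $\|P\|$ is the sum of the absolute values of the coefficients.

## 2. Preliminary estimates and compactness

We start from the following result, which combines [13, Theorems 1.8, 1.16 and 1.18].

**Lemma 2.1 (Lian–Zhang).** *Let $0<\varepsilon<\bar\alpha(n,\lambda,\Lambda)$ and let $u$ solve (1.1). Assume (1.3), $f\in C^\varepsilon(0)$ and $g\in C^{2,\varepsilon}(0)$. Suppose that either $\partial\Omega\in C^{2,\varepsilon}(0)$, or $\partial\Omega\in C^{1,\varepsilon}(0)$ and $u-P_g=o(|X|)$. Then $u\in C^{2,\varepsilon}(0)$, with norm bounded by the data, and $\partial_tP_u-F_0(D^2P_u)=P_f$.*

**Lemma 2.2.** *Assume (1.4) with $k\ge2$, and let $u\in C^{2,\varepsilon}(0)$ with $\varepsilon\le\alpha$. Then there is an affine function $R_2$, with controlled norm, such that $P_2=P_g+dR_2$ agrees with $P_u$ up to degree two.*

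*Proof.* Division in $x_n$ gives $P_u-P_g=dR+S(x',t)$. If $m\ge1$, then $R(0)=\partial_n(P_u-P_g)(0)=0$. So for every $m$ we have $|dR|\le C|X|^{2+\varepsilon}$ on $(\partial\Omega)_1$, and the same bound holds there for $P_u-P_g$.

Every small $(x',t)$ is the projection of a boundary point of comparable norm. Hence $S$ has no terms of degree at most two. Take for $R_2$ the affine part of $R$. ∎

The next lemma replaces the Harnack inequality when ellipticity is known at only one point. It is related to Savin's measure estimate for contact sets [16], but needs no iteration.

**Lemma 2.3.** *Let $0<\sigma<1/8$, $w\in C(\overline Q_2)$ and $0\le w\le1$. Suppose that $|w_t-\Delta w|\le\sigma$ in the viscosity sense, for those test functions which satisfy $|D\phi|,\|D^2\phi\|\le\sigma^{-3}$ at the contact point. Let $h$ be the caloric function equal to $w$ on the parabolic boundary of $Q_{1/2}$. Then $|w-h|\le C(n)\sqrt\sigma$ in $Q_{1/2}$.*

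*Proof.* For small $\delta>0$, put $I_\delta=(-1,-\delta)$ and
$$
\tilde w(x,t)=\max_s\Big\{w(x,s)-\frac{(t-s)^2}{\delta^3}\Big\},\qquad 
W(y,t)=\max_x\Big\{\tilde w(x,t)-\frac{|x-y|^2}{2\sigma}\Big\}.
$$
We may assume $\tilde w\le w+\sigma$. No bound is imposed on $\phi_t$, so $\tilde w$ inherits the subsolution property for $t\in I_\delta$.

The function $W$ is semiconvex. Let $(y,t)\in B_1\times I_\delta$ be a point where it is twice differentiable. The maximizer is $x=T(y,t):=y+\sigma DW$. We have $|x-y|\le\sqrt{2\sigma}$ and $Z:=I+\sigma D^2W\ge0$.

Put $S=(Z+\sigma^2I)^{-1}$. The function
$$
(z,s)\mapsto W(y+S(z-x),s)+\frac{|z-y-S(z-x)|^2}{2\sigma}
$$
touches $\tilde w$ from above at $(x,t)$. Its gradient there is $DW$, and its spatial Hessian is
$$(SZS+I-2S)/\sigma<(I-S)/\sigma.$$
The last matrix has norm at most $\sigma^{-3}$. Therefore
$$
\sigma W_t\le \operatorname{tr}(I-S)+\sigma^2\le\log\det(Z+\sigma^2I)+\sigma^2 .
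$$
Applying $\log a\le a-1$ to the eigenvalues, and then to the determinant, we get
$$
W_t-\Delta W\le(n+1)\sigma,\qquad 1+\sigma W_t\le\det Z+\sigma^2\det(Z+I)+\sigma^2 \tag{2.1}
$$
almost everywhere. By semiconvexity, the first inequality also holds in distributions.

For fixed $t$, the map $T$ is the gradient of a convex function, and $0\le W\le\tilde w\circ T$. The area formula gives
$$
\int_{B_1}W\det Z\le\int_{B_1}\tilde w+C\sqrt\sigma,\qquad \int_{B_1}\det(Z+I)\le C .
$$
Multiply the second inequality in (2.1) by $W$ and integrate. Since $|\int_{I_\delta} WW_t\,dt|\le1/2$, we obtain
$$\int_{B_1\times I_\delta}(W-w)\le C\sqrt\sigma.$$

Inf-convolutions give a function $\underline W\le w$ with the symmetric properties. The local maximum principle for the heat equation then yields $W-\underline W\le C\sqrt\sigma$ in $\overline Q_{1/2}\cap\{t<-\delta\}$. By comparison,
$$h-C\sqrt\sigma\le\underline W\le w\le W\le h+C\sqrt\sigma$$
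in this set. Let $\delta\to0$. ∎

Our model problem is
$$
w_t=G(D^2w)\ \text{ in }\{x_n>0,\ t\le0\},\qquad w=0\ \text{ on }\{x_n=0\}, \tag{2.2}
$$
where $G$ is uniformly elliptic and $G(0)=0$.

**Lemma 2.4.** *Let $w_i$ be continuous. Suppose that for all $R,\eta>0$ the following hold in $Q_R$ when $i$ is large:*

1. *$\{x_n>\eta\}\subset\Omega^i\subset\{x_n>-\eta\}$;*
2. *$|w_i|\le C(R)$ in $\Omega^i$, and $|w_i|\le\eta$ on $\partial\Omega^i$;*
3. *$|\partial_tw_i-G(D^2w_i)|\le\eta$ in $\Omega^i$ in the viscosity sense, for test functions with $|D\phi|,\|D^2\phi\|\le R$.*

*Assume that $G$ is linear, or that the $w_i$ satisfy the Pucci inequalities with locally uniformly bounded right-hand sides. Then there is a solution $w$ of (2.2), extended by zero, such that along a subsequence $\sup_{\Omega^i_R}|w_i-w|\to0$ for every $R$.*

*Proof.* In the linear case, compactness in $\{x_n>0\}$ follows from Lemma 2.3 after a linear change of variables. In the other case it follows from the interior Hölder estimate [19]. The limit solves the equation by condition 3.

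For the boundary, fix $(y',s)$ with $s<0$ and consider
$$
\psi=\eta+C\big(|x'-y'|^2+s-t+1-e^{-b(x_n+\eta)}\big)
$$
on $\Omega^i\cap\{|x'-y'|<1,\ s-1<t\le s,\ x_n+\eta<1/b\}$. For large $b$ and $C$, independent of $i$ and $\eta$, we have $\psi_t-\mathcal M^+(D^2\psi)\ge1$, and $\psi\ge|w_i|$ on the parabolic boundary. The derivatives of $\psi$ are bounded, so condition 3 gives $|w_i|\le\psi$.

Thus $|w_i|\le\eta+Cb(x_n+\eta)$ locally near $\{x_n=0\}$, which completes the proof. ∎

## 3. Boundary $C^{2,\alpha}$ regularity

### 3.1. Liouville theorems on a flat boundary

Below cubic growth, the model problem is elliptic.

**Lemma 3.1.** *A solution of (2.2) with $|w|\le C(1+|X|)^\gamma$, $\gamma<3$, does not depend on $t$.*

*Proof.* The differences $w(x,t)-w(x,t-h)$ belong to the Pucci class [19, II, Theorem 4.6] and vanish on $\{x_n=0\}$. Apply the Hölder estimate up to the flat boundary repeatedly to fractional difference quotients, as in [4, Corollary 5.7]. After scaling, this bounds the difference by $ChR^{\gamma-2}$ in $Q_R^+$ for large $R$. The boundary Lipschitz estimate [13, Lemma 2.5] improves the bound to $Chx_nR^{\gamma-3}$ in $Q^+_{R/2}$. Let $R\to\infty$. ∎

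The value of $\alpha_*$ comes from the following comparison.

**Lemma 3.2.** *Let $\mu>2$, $\nu=\mu-1$ and $\beta=\pi/\mu$, with $\cos\beta>\kappa$. Let $h$ be Lipschitz on $\mathbb R$ and satisfy almost everywhere*
$$b:=h-sh'\ge b_0>0,\qquad h'^2\le4\kappa^2b.$$
*Then $\rho=(s^2+h)^{1/2}$ is positive, and the solution $\phi\in C^{1,1}_{\rm loc}$ of*
$$
\rho^2\phi''-2\nu\rho\rho'\phi'+\mu\nu\phi=0,\qquad\phi(0)=0,\quad\phi'(0)=1, \tag{3.1}
$$
*has both a positive and a negative critical point.*

*Proof.* With $c=\cos\beta$,
$$
c^2(h+c^2s^2)-(h'/2+c^2s)^2=c^2b-h'^2/4\ge(c^2-\kappa^2)b_0>0. \tag{3.2}
$$
Hence $\rho>|s|\sin\beta$. By symmetry it suffices to consider $s\ge0$.

Define $\psi\in[0,\pi/2)$ by $\rho\sin\psi=s\sin\beta$. Put $\vartheta=\beta-\psi$ and $e=\cos\vartheta-\rho'$. Then $\vartheta(0)=\beta$, and $\vartheta\to0$ as $s\to\infty$. By (3.2) and differentiation,
$$
\rho e=c\sqrt{h+c^2s^2}-c^2s-h'/2>0,\qquad \rho\psi'=\sin\vartheta+e\tan\psi. \tag{3.3}
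$$
In particular $\rho'<1$.

Suppose that $\phi'>0$ on $[0,\infty)$. Then $\theta=\mu\phi/(\rho\phi')$ is finite and satisfies
$$
\rho\theta'=\mathcal R(\theta):=\mu+\nu\theta^2-(\mu+\nu)\rho'\theta,\qquad\theta(0)=0 .
$$
Let $\Theta=\sin\mu\vartheta/\sin\nu\vartheta$ for $\vartheta>0$, and $\Theta=\mu/\nu$ for $\vartheta\le0$. This is a $C^1$ function of $\vartheta$, and it vanishes at $s=0$. We claim that
$$
\rho\Theta'<\mathcal R(\Theta)\quad\text{a.e.} \tag{3.4}
$$

Where $\vartheta\le0$, this follows from $\mathcal R(\mu/\nu)=\mu(\mu+\nu)(1-\rho')/\nu$. Where $\vartheta>0$, let a dot denote $d/d\vartheta$. From $\Theta=\cos\vartheta+\sin\vartheta\cot\nu\vartheta$ we get
$$\mu+\nu\Theta^2-(\mu+\nu)\Theta\cos\vartheta=-\dot\Theta\sin\vartheta.$$
Together with (3.3), this gives
$$\mathcal R(\Theta)-\rho\Theta'=e\big[(\mu+\nu)\Theta+\dot\Theta\tan\psi\big].$$
So (3.4) reduces to
$$
\nu\cot\nu\vartheta-\mu\cot\mu\vartheta<(\mu+\nu)\cot\psi\qquad(0<\vartheta<\beta). \tag{3.5}
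$$

If $\vartheta\ge\beta/2$, then $\psi\le\nu\vartheta<\pi$ and $-\cot\mu\vartheta=\cot\mu\psi<\cot\psi$. These give (3.5).

If $\vartheta<\beta/2$, use $a/\sin^2a-\cot a\le a$ for $0<a\le\pi/2$. The left side of (3.5) equals
$$
\int_\nu^\mu\Big(\frac{l\vartheta}{\sin^2l\vartheta}-\cot l\vartheta\Big)dl\le\mu\vartheta<(\mu+\nu)\tan\vartheta\le(\mu+\nu)\cot\psi .
$$
This proves (3.4).

The difference $E=\theta-\Theta$ satisfies $E(0)=0$ and
$$\rho E'>E\,[\nu E+2\nu\Theta-(\mu+\nu)\rho'].$$
Hence $E>0$ for $s>0$. Since $2\nu\Theta\to2\mu>\mu+\nu$, we have $\rho E'\ge\nu E^2$ for large $s$. As $\int^\infty ds/\rho=\infty$, the function $E$ blows up at a finite point, a contradiction. ∎

**Lemma 3.3.** *Let $0<\varepsilon<\alpha<1$, and let $w=w(x)$ solve (2.2) with*
$$
|w|\le C(|x|^{2+\varepsilon}+|x|^{2+\alpha}). \tag{3.6}
$$
*Then $w=0$ in each of the following cases:*

*(a) $n=1$, or $G$ is linear;*

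*(b) $n=2$ and $\alpha<\lambda/\Lambda$;*

*(c) $n=2$, $\alpha<\alpha_*$, and $G$ is positively $1$-homogeneous, convex or concave.*

*Proof.* (a) If $n=1$, then $w''=0$. If $G$ is linear, a change of variables and odd reflection give a harmonic polynomial. In both cases (3.6) forces $w=0$.

(b) This is the classical quasiconformal argument. Nirenberg's interior estimate [15] and the boundary estimate [18] show that $w$ is $C^2$ up to the boundary, with $|D^2w|\le C(1+|x|)^\alpha$.

Put $p=w_{11}$, $q=w_{12}$ and $\Phi=q+ip$. The map $\Phi$ is $(\Lambda/\lambda)$-quasiregular. For smooth $G$ this holds because $w_1$ solves the linearized equation. The general case follows by mollifying $G$, solving Dirichlet problems in discs and passing to the limit.

Since $p=0$ on the boundary, $\Phi$ extends to the plane by reflection. By the Stoïlow factorization [2], $\Phi=\Psi\circ\chi$, where $\Psi$ is entire and $\chi$ is a quasiconformal homeomorphism with $|\chi(x)|\ge c|x|^{\lambda/\Lambda}$ at infinity. If $\alpha<\lambda/\Lambda$, then $\Psi$ is sublinear, so $\Phi\equiv\Phi(0)=0$. The equation then gives $D^2w=0$, and $w=0$.

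(c) *Homogeneous $G$.* Suppose that $\Phi$ is not constant. Then its image is dense, and preimages of null sets are null [2]. The latter fact justifies the chain rules below.

Write the equation as $w_{22}=-H(p,q)$, with $H$ Lipschitz and $1$-homogeneous. At a point of differentiability of $H$, put
$$
\mathsf A=\begin{pmatrix}H_p&H_q/2\\H_q/2&1\end{pmatrix}.
$$
Every $N$ with $\operatorname{tr}(\mathsf AN)=0$ is tangent to $\{G=0\}$, so $\mathcal M^-(N)\le0\le\mathcal M^+(N)$. Thus $\mathsf A$ is positive definite, with eigenvalue ratio at most $\Lambda/\lambda$. In particular $H_p\ge\lambda/\Lambda$ and $H_q^2\le4\kappa^2H_p$.

Choose $\nu\in(1/\alpha_*,1/\alpha)$ and $\mu=\nu+1$. Then $\pi/\mu<\arccos\kappa$, so Lemma 3.2 applies to $h=H(1,\cdot)$. Let $s_-<0<s_+$ be the critical points of $\phi$ nearest to $0$, and set
$$
\Gamma=\{p>0,\ s_-<q/p<s_+\},\qquad V=p^\mu\phi(q/p).
$$
Equation (3.1) says that $V_{pp}-H_qV_{pq}+H_pV_{qq}=0$.

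On the open set where $(p(x),q(x))\in\Gamma$, let $\xi=V_p(p,q)$ and $\eta=V_q(p,q)>0$. Using $p_2=q_1$ and $q_2=-H_pp_1-H_qq_1$, we find
$$\xi_1=\eta_2+H_q\eta_1,\qquad \xi_2=-H_p\eta_1.$$
Hence, on this set,
$$
\partial_1(H_p\eta_1)+\partial_2(H_q\eta_1+\eta_2)=0. \tag{3.7}
$$
This equation is uniformly elliptic, and $x_2$ also solves it.

Extend $\eta$ by zero to the rest of the upper half-plane. It is continuous, vanishes on $\{x_2=0\}$, and satisfies $\eta\le C(1+|x|)^{\alpha\nu}$. For $\delta>0$, the function $z=(\eta-\delta x_2)^+$, extended by zero, is therefore a subsolution of a uniformly elliptic divergence form equation in the plane.

Since $\alpha\nu<1$, the density of $\{z>0\}$ in $B_R$ tends to zero as $R\to\infty$. By the local maximum principle [7, Theorem 8.17],
$$\sup_{B_R}z\le\tfrac14\sup_{B_{2R}}z\quad\text{for all large }R.$$
As $z$ is sublinear, $z=0$. Letting $\delta\to0$, we conclude that $(p,q)$ omits $\Gamma$.

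The same argument applies to $-w$. So $\Phi$ omits a double sector $\{|q|<s_0|p|\}$, and this remains true after reflection. That contradicts the density of its image.

*Convex or concave $G$.* The homogeneous limit $G_\infty(N)=\lim_{s\to\infty}G(sN)/s$ exists. Suppose $w\ne0$, and put $\omega(r)=\sup_{B_r^+}|w|$. We may assume $\varepsilon<\lambda/\Lambda$. By (b), $\omega(r)/r^{2+\varepsilon}$ is unbounded.

Choose $r_i$ maximizing $\omega(r)/(r^{2+\varepsilon}+r^{2+\alpha}/i)$ up to a factor $2$. Then $r_i\to\infty$ and $\omega(r_i)/r_i^2\to\infty$. Moreover, $w(r_ix)/\omega(r_i)$ satisfies (3.6) with $C=2$. By Lemma 2.4, a subsequence converges to a nonzero solution for $G_\infty$, which we have just excluded. ∎

### 3.2. Pointwise $C^{2,\alpha}$ regularity on general boundaries

We shall twice use the following choice of scales. Let $0<\gamma_0<\gamma$. Suppose that $0\le\omega_i(r)\le Br^{\gamma_0}$ on $(0,1]$ and that $\sup_r\omega_i(r)/r^\gamma\to\infty$, the value $\infty$ being allowed. Then there are $r_i\to0$ with
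$$
\frac{\omega_i(r_i)}{r_i^\gamma}\to\infty,\qquad \omega_i(\rho r_i)\le2\omega_i(r_i)\max(\rho^{\gamma_0},\rho^\gamma)\quad(0<\rho\le1/r_i). \tag{3.8}
$$
Indeed, take $\delta_i>0$ so small that the finite suprema of $\omega_i(r)/(r^\gamma+\delta_ir^{\gamma_0})$ tend to infinity. Then choose $r_i$ attaining at least half of the supremum.

**Lemma 3.4.** *Let $0<\varepsilon<\alpha<1$. Let $\partial_tv_i=G_i(D^2v_i,X)$ in $\Omega^i_1$, where $\|\partial\Omega^i\|_{C^{1,\varepsilon}(0)}\le B$. Assume that $G_i$ and $\bar G_i$ satisfy (1.2), $\bar G_i(0)=0$, and*
$$
|G_i(N,X)-\bar G_i(N)|\le B(|X|^\varepsilon\|N\|+|X|^\alpha),
$$
$$
|v_i|\le B|X|^{2+\varepsilon}\ \text{ in }\Omega_1^i,\qquad |v_i|\le B|X|^{2+\alpha}\ \text{ on }(\partial\Omega^i)_1 .
$$
*Suppose that $\sup|v_i|/|X|^{2+\alpha}\to\infty$. Then, along a subsequence, there are $s_i\to0$ such that $\bar G_i(s_iN)/s_i\to G(N)$ and (2.2) has a nonzero stationary solution satisfying (3.6).*

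*Proof.* Apply (3.8) to $\omega_i(r)=\sup_{\Omega_r^i}|v_i|$, with $\gamma_0=2+\varepsilon$ and $\gamma=2+\alpha$. Then $s_i:=\omega_i(r_i)/r_i^2\to0$. A subsequence of $\bar G_i(s_iN)/s_i$ converges locally uniformly to some $G$.

The function $w_i=v_i(r_iX)/\omega_i(r_i)$ solves the equation with operator $G_i(s_iN,r_iX)/s_i$. Since $r_i^\alpha/s_i\to0$, these operators also converge to $G$, and the boundary values tend to zero locally uniformly.

Lemma 2.4 gives a solution $w$ of (2.2) with $\sup_{Q_1^+}|w|=1$ and $|w|\le2\max(|X|^{2+\varepsilon},|X|^{2+\alpha})$. It is stationary by Lemma 3.1. ∎

**Proof of Theorem 1.3.** Take $\varepsilon<\min(\alpha,\bar\alpha)$, and let $P_2$ be given by Lemmas 2.1 and 2.2. Then $v=u-P_2$ satisfies the bounds of Lemma 3.4, with $B$ controlled by the data and
$$\bar G(N)=F_0(M_0+N)-F_0(M_0).$$

If $v$ is not $O(|X|^{2+\alpha})$, apply that lemma to a constant sequence. The limit $G$ is linear if $F_0$ is differentiable at $M_0$, and homogeneous in case (ii). In all cases Lemma 3.3 gives a contradiction. For the uniform estimates, apply Lemma 3.4 to a sequence of problems with bounded data, noting that convexity and concavity pass to $G$.

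For the counterexample, let
$$
F(M)=\tfrac{\Lambda+\lambda}2\big(\operatorname{tr}M+2\kappa|M_{1n}|\big).
$$
This is the maximum of two linear operators with eigenvalues in $[\lambda,\Lambda]$. Put
$$\tau=e^{i\pi/(1+\alpha_*)},\qquad \zeta=|x_1|+\tau x_n,\qquad w=\operatorname{Im}\zeta^{2+\alpha_*}.$$
Then $1+2\kappa\tau+\tau^2=0$.

For $x_1>0$, the derivatives $w_1$ and $w_{1n}$ are positive multiples of $\operatorname{Im}\zeta^{1+\alpha_*}$ and $\operatorname{Im}(\tau\zeta^{\alpha_*})$. Both are nonnegative and vanish at $x_1=0$. Hence $w\in C^2$, $F(D^2w)=0$, and $w=0$ on $\{x_n=0\}$. This excludes $\alpha>\alpha_*$.

For $\alpha=\alpha_*$, take $u=w\log(1/|x|)$. Then $D^2u=\log(1/|x|)D^2w+O(|x|^{\alpha_*})$, so $F(D^2u)\in C^{\alpha_*}(0)$. However, $u\notin C^{2,\alpha_*}(0)$. ∎

## 4. Boundary $C^{k,\alpha}$ regularity and free boundaries

### 4.1. Gaining one order

For $A>0$, let $L=\partial_t-\operatorname{tr}(AD^2)$. The map $R\mapsto L(x_nR)$ sends the homogeneous polynomials of degree $j-1$ onto those of degree $j-2$. Indeed,
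$$L\big(x_n^{l+2}S(x',t)\big)=-(l+2)(l+1)A_{nn}x_n^lS+\text{terms with higher powers of }x_n.$$

Let $\mathcal H_j(A)$ be the space of homogeneous polynomials of degree $j$ that are divisible by $x_n$ and annihilated by $L$. As the kernel of a surjective map, it depends continuously on $A$.

**Lemma 4.1.** *Let $j\ge3$, $0<\varepsilon\le\alpha<1$, $B^{-1}I\le A\le BI$ and $\|\partial\Omega\|_{C^{1,\alpha}(0)}\le B$. Let $v_t=G(J[v],X)$ in $\Omega_1$, where*
$$
|G(N,p,z,X)-\operatorname{tr}(AN)|\le B\big[(\|N\|+|X|)^\alpha\|N\|+|p|+|z|+|X|^{j-2+\alpha}\big] \tag{4.1}
$$
*whenever $\|N\|+|p|+|z|+|X|\le1/B$. Suppose that*
$$|v|\le B|X|^{j-1+\varepsilon}\ \text{ in }\Omega_1,\qquad |v|\le B|X|^{j+\alpha}\ \text{ on }(\partial\Omega)_1.$$
*Then there is $H\in\mathcal H_j(A)$ with $\|H\|\le C$ and $|v-H|\le C|X|^{j+\alpha}$ in $\Omega_1$, where $C=C(n,j,\alpha,\varepsilon,B)$.*

*Proof.* Put $\gamma_0=j-1+\varepsilon$ and
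$$\omega(r)=\min_{H\in\mathcal H_j(A)}\sup_{\Omega_r}|v-H|,$$
and let $H_r$ be a minimizer. Since $\Omega_r$ contains a cylinder of size comparable to $r$,
$$
\omega(r)\le Br^{\gamma_0},\qquad \|H_r\|\le Cr^{\gamma_0-j},\qquad \|H_r-H_{r'}\|\le C\frac{\omega(r)}{r^j}\quad(r/2\le r'\le r). \tag{4.2}
$$
We prove $\omega(r)\le Cr^\gamma$ in two passes: first for $\gamma=j+\varepsilon\alpha/2$, then for $\gamma=j+\alpha$. By (4.2), the first bound implies $\|H_r\|\le C$. The second shows that $H_r$ converges to the required $H$.

Suppose that the bound fails along a sequence of problems, with $A_i\to A$. Choose $r=r_i$ by (3.8), and omit the index where possible. Summing (4.2) over dyadic scales gives
$$
\|H_{\rho r}-H_r\|\le C\omega(r)r^{-j}\max(\rho^{\gamma_0-j},\rho^{\gamma-j})\qquad(0<\rho\le1/r).
$$
Consequently $\|H_r\|\le C\omega(r)r^{-\gamma}$, and
$$
w_i(X)=\frac{(v-H_r)(rX)}{\omega(r)}\quad\text{satisfies}\quad|w_i|\le C(|X|^{\gamma_0}+|X|^\gamma). \tag{4.3}
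$$

Set $s=\omega(r)/r^2$ and $h=\|H_r\|r^{j-2}$. Since $j\ge3$, (4.2) gives $s+h\le Cr^\varepsilon$.

Fix $R$. A test function for $w_i$ in $Q_R$, with spatial derivatives bounded by $R$, corresponds to a test function for $v$ with
$$\|N\|\le C_R(s+h),\qquad |p|+|z|\le C_Rr(s+h).$$
So (4.1) applies for large $i$. Since $LH_r=0$, the error in the equation $Lw_i=0$ is at most $C_RE_i$ for these test functions, where
$$
E_i=s^{-1}\big[(s+h+r)^\alpha(s+h)+r^{j-2+\alpha}\big].
$$
The boundary values of $w_i$ in $Q_R$ are also bounded by $C_RE_i$. Indeed, $x_n$ divides $H_r$, and $|x_n|\le B|X|^{1+\alpha}$ on $(\partial\Omega)_1$.

We check that $E_i\to0$. In both passes, $r^{j-2+\alpha}/s\to0$ by (3.8).

- In the first pass, $h/s\le Cr^{-\varepsilon\alpha/2}$. The remaining term is therefore $O(r^{\varepsilon\alpha/2})$.
- In the second pass, $h\le Cr^{j-2}\le Cr$. Separating the cases $s\ge h$ and $s<h$, we get $E_i\le C(s+r)^\alpha+Cr^{j-2+\alpha}/s$.

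By Lemma 2.4, a subsequence of $w_i$ converges to a solution of $Lw=0$ in the half-space which vanishes on $\{x_n=0\}$. After a linear change of $x$ and odd reflection, $w$ is an ancient caloric function of polynomial growth, hence a polynomial.

Since $j-1<\gamma_0<j<\gamma<j+1$, (4.3) gives $w\in\mathcal H_j(A)$. Choose $H^i\in\mathcal H_j(A_i)$ with $H^i\to w$. Then $w_i-H^i\to0$ uniformly on the rescaled domain in $Q_1$. But the supremum of $|w_i-H^i|$ there is at least $1$, by the minimality of $H_r$. This is a contradiction. ∎

### 4.2. Pointwise $C^{k,\alpha}$ regularity on general boundaries

**Proof of Theorem 1.7.** For a polynomial $P$ with $J[P](0)=J_0$, define the polynomial
$$
\mathcal E[P]=P_t-P_{\mathcal F}(J[P]-J_0,X).
$$
Let $R$ be homogeneous of degree $j-1\ge2$. Since $P_\Omega$ has no terms of degree below two,
$$
\mathcal E[P+dR]=\mathcal E[P]+L(x_nR)+\text{terms of degree at least }j-1. \tag{4.4}
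$$

For $2\le j\le k$ we construct polynomials $P_j=P_g+dR_j$, with controlled norms, such that
$$
|u-P_j|\le C|X|^{j+\varepsilon_j}\ \text{ in }\Omega_1,\qquad \mathcal E[P_j]=O(|X|^{j-1}). \tag{4.5}
$$
Here $\varepsilon_2=\varepsilon$, and $\varepsilon_j=\alpha$ for $j\ge3$.

Take $P_2$ from Lemma 2.2. Up to additive constants, the functions
$$P_2\pm r^{\varepsilon/2}\big(|x-re_n|^2+r^{-2}(t+r^2)^2\big)$$
touch $u$ from above and below near $(re_n,-r^2)$ when $r$ is small. Letting $r\to0$ gives $\mathcal E[P_2](0)=0$. So (4.5) holds for $j=2$.

Let $3\le j\le k$ and assume (4.5) for $j-1$. Choose a homogeneous $R$ of degree $j-1$ such that $L(x_nR)$ cancels the part of $\mathcal E[P_{j-1}]$ of degree $j-2$. By (4.4), the polynomial $\hat P=P_{j-1}+dR$ satisfies $\mathcal E[\hat P]=O(|X|^{j-1})$.

We verify the hypotheses of Lemma 4.1 for $v=u-\hat P$. The bound $|v|\le C|X|^{j-1+\varepsilon}$ follows from (4.5).

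*The boundary values.* The polynomial $R_{j-1}$ has no terms of degree less than $\min(m,j-1)$. Otherwise, let $S$ be its lowest homogeneous part, of degree $l$. Then $u-P_g=x_nS+o(|X|^{l+1})$ with $l+1\le m$, contrary to (1.4).

On $(\partial\Omega)_1$ we have $|d|\le C|X|^{k-m+\alpha}$. Since $k-m+\min(m,j-1)\ge j$, it follows that
$$|v|\le|g-P_g|+|d|\,|R_{j-1}+R|\le C|X|^{j+\alpha}\quad\text{on }(\partial\Omega)_1.$$

*The equation.* The function $v$ solves $v_t=G(J[v],X)$ with $G(J,X)=\mathcal F(J[\hat P]+J,X)-\hat P_t$. For small $J=(N,p,z)$ and $X$, the expansion of $\mathcal F$ gives
$$
|G-\operatorname{tr}(AN)|\le|\mathcal E[\hat P]|+C\big[(|J|+|X|)\|N\|+|p|+|z|+(|J|+|X|)^{k-2+\alpha}\big].
$$
This implies (4.1), because $k\ge j\ge3$.

Lemma 4.1 provides $H=x_nR'$ with $LH=0$ and $|v-H|\le C|X|^{j+\alpha}$. Put $P_j=\hat P+dR'$. Then (4.5) follows from (4.4) and $dR'-H=O(|X|^{j+1})$. The case $j=k$ proves the theorem. ∎

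**Proof of Theorem 1.5.** Decrease $\varepsilon$ so that $\varepsilon<\min(\alpha,\bar\alpha)$. Lemma 2.1 bounds $\|u\|_{C^{2,\varepsilon}(0)}$. The operator $\mathcal F=F+f$ belongs to $C^{k-2,\alpha}(J_0,0)$. Letting $X\to0$ and then $N\to0$ in (1.2), with $M=M_0$, shows that $\lambda I\le A\le\Lambda I$. Now apply Theorem 1.7. ∎

**Proof of Theorem 1.8.** Lemma 2.1 bounds $M_0$, so (a) implies (b) by Theorem 1.5.

Assume (b). Fix $M\in\mathcal S^n$ and a unit vector $e$. The function $\Psi(s)=F(M+s\,e\otimes e)$ is an increasing bi-Lipschitz bijection of $\mathbb R$. Let $\phi''=\Psi^{-1}$, with $\phi(0)=\phi'(0)=0$. For each $a\in\mathbb R$,
$$
u=\tfrac12x\cdot Mx+\phi(a+x\cdot e)
$$
solves (1.1) in $\{x\cdot e>0\}$, with $f=-a-x\cdot e$ and quadratic boundary values.

By (b), on each interval $[a,a+r]$ with $r<1$, the function $\phi$ is within $Cr^{k+\alpha}$ of a polynomial of degree at most $k$. The constant is locally uniform in $a$ and $M$. Campanato's characterization [6] gives $\phi\in C^{k,\alpha}_{\rm loc}$. Hence $\Psi^{-1}$, and then $\Psi$, belongs to $C^{k-2,\alpha}_{\rm loc}$, locally uniformly in $M$.

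The matrices $e\otimes e$ contain a basis of $\mathcal S^n$. By Bernstein's theorem (see [9]), a function that is locally uniformly $C^\gamma$ along all coordinate lines, with $\gamma\notin\mathbb N$, is locally $C^\gamma$. This gives (a). ∎

### 4.3. Application to the regularity of free boundaries

**Proof of Theorem 1.9.** As in [13], we subtract a multiple of $d^2$. Interior regularity is not available, so we use only boundary expansions. All estimates below are locally uniform in the boundary point, which we translate to $0$, with inner normal $e_n$.

*Step 1: if $u$ is $C^\gamma$ at every boundary point, with $\gamma>2$, then $\partial\Omega$ is $C^{\gamma-1}$ at every boundary point.*

Let $P$ and $P^Y$ be the expansions of $u$ at $0$ and at a nearby boundary point $Y$ with nonpositive time. They differ by at most $C|Y|^\gamma$ in $\Omega\cap(Y+Q_{|Y|})$, and this set contains a cylinder of size comparable to $|Y|$. Since $DP^Y(Y)=0$,
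$$
|DP(Y)|\le C|Y|^{\gamma-1}. \tag{4.6}
$$

Letting $Y\to0$ tangentially at time $0$ gives $D^2P(0)e_i=0$ for $i<n$. Lemma 2.2 gives $P_t(0)=0$. Thus $P=cx_n^2+O(|X|^3)$.

By Lemma 2.1, $F(2c\,e_n\otimes e_n,0)=-1$, so $c$ is bounded away from zero. By the implicit function theorem, $\{P_n=0\}$ is a smooth graph near $0$. By (4.6), every $Y$ as above lies within vertical distance $C|Y|^{\gamma-1}$ of this graph. This proves the claim.

Lemma 2.1 supplies the hypothesis of Step 1 for some $\gamma>2$. In particular, $u=cx_n^2+O(|X|^{2+\varepsilon'})$ for some $\varepsilon'>0$.

*Step 2: if $\partial\Omega$ is $C^\sigma$ at every boundary point, with $\sigma>1$, then $u$ is $C^\gamma$ there for every non-integer $\gamma$ with $2<\gamma<\min(2\sigma,\sigma+2)$.*

The function $v=u-cd^2$ is $O(|X|^{2+\varepsilon'})$ in $\Omega$ and $O(|X|^{2\sigma})$ on $\partial\Omega$. If $\gamma>3$, apply Theorem 1.7 to $v$, with $m=2$ and $P_g=0$. If $\gamma<3$, apply Lemmas 3.4 and 3.3(a). All limit operators are linear, because $F$ is smooth and $c$ is bounded.

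Together, the two steps improve $\sigma$ to any non-integer below $\min(2\sigma-1,\sigma+1)$. Starting from $\sigma=1+\varepsilon$, we obtain locally uniform expansions of $\varphi$ of every order. By Campanato's characterization, $\varphi$ is smooth. ∎
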